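\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\newcommand{\tev}{\mathfrak{ev}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\fA}{\mathfrak A}
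\newcommand{\fB}{\mathfrak B}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}

\begin{document}

\title{\large\scshape Correspondence Theorems via Tropicalizations of Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Gross's general correspondence theorem, according to which tropicalization commutes with imposing generically translated conditions through evaluation maps. We show that the tropicalization of a subscheme of a torus is encoded in the Gauss valuations of finitely many determinants. The theorem then follows because determinants commute with specialization. No lifting theorem, push-forward formula or compactification is needed, and the genericity condition is given by a single Laurent polynomial. As an application we recover the correspondence theorem for rational curves in toric varieties.
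\end{abstract}

\section{Introduction}

Mikhalkin's correspondence theorem \cite{Mik05} turns the count of plane curves through generic points into a weighted count of tropical curves. Nishinou and Siebert \cite{NS06} proved the analogous statement for rational curves in toric varieties of any dimension. Gross \cite{Gro16} then showed that their theorem is an instance of a general fact in which curves play no role. Suppose that a moduli space $M$ is embedded in an algebraic torus, that its evaluation maps $\ev_i\colon M\to T_i$ come from homomorphisms of tori, and that the conditions to be imposed are subschemes $P_i\subseteq T_i$. Then
\begin{equation}\label{eq:main}
\Trop\bigl(\ev_1^{-1}(t_1P_1)\cap\dots\cap\ev_k^{-1}(t_kP_k)\bigr)
=\tev_1^*\Trop(P_1)\cdots\tev_k^*\Trop(P_k)\cdot\Trop(M)
\end{equation}
for generic points $t_i\in T_i$ of valuation zero \cite[Thm.~4.4]{Gro16}. When the expected dimension is zero, the multiplicity of a tropical solution is therefore the number of algebraic solutions above it \cite[Cor.~4.5]{Gro16}.

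Gross deduces \eqref{eq:main} from two substantial theorems. One is the compatibility of tropicalization with push-forward \cite{ST08,Gub13}. The other is the theorem of Osserman and Payne on intersections with generic translates \cite[Thm.~5.3.3]{OP13}, which is the case of \eqref{eq:main} where the only evaluation map is the inclusion. Its proof uses intersection theory on toric compactifications and on schemes over non-noetherian valuation rings. Jensen and Yu \cite{JY16} gave an elementary proof of this case for the trivial valuation, and a version for valued fields appears in \cite[Section~3.6]{MS15}. These arguments, which are the closest to ours, cut by one hyperplane at a time and follow the initial ideals and their multiplicities through each cut. For rational curves there are also a logarithmic proof by Ranganathan \cite{Ran17} and, for tropically general conditions, a short proof by Tyomkin \cite{Tyo17}. Both use the particular moduli space and do not address \eqref{eq:main} for arbitrary $M$.

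Our purpose is to prove \eqref{eq:main} directly. Given a $d$-dimensional subscheme $X\subseteq\Gm^n$, we project it to $d$ of the coordinates and take the norm of the linear form $\xi_0+\xi_1x_1+\dots+\xi_nx_n$. We show that the Gauss valuations of this norm record the stable intersections of $\Trop(X)$ with the fibers of the projection. Gauss valuations are continuous, so it is enough to check this for transverse fibers, where it amounts to the definition of the tropical weights. If $X$ moves in a family, the norms of its members arise from those of the total space by substituting values for the parameters. Equation \eqref{eq:main} holds as soon as no cancellation occurs in this substitution. The argument treats all conditions at once and does not distinguish between trivial and non-trivial valuations. Besides standard algebra, it uses only the structure theorem by which $\Trop(X)$ is defined and the combinatorial rules for tropical intersection products.

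Several of the ingredients have a history. The norm above is the classical $u$-resultant. Extending Gauss valuations along a coordinate projection goes back to Bieri and Groves \cite{BG84}. Tabera \cite{Tab08} used resultants with residually generic coefficients to lift the stable intersection of two plane curves, and Fink \cite{Fin13} computed the Chow polytope from the tropical cycle, a result akin to our Proposition~\ref{prop:norm}. The base change in Lemma~\ref{lem:generic} is a form of \cite[Lemma~3.1]{JY16}. The generic behavior of tropicalizations in families has been studied with Berkovich spaces by Helminck and Ren \cite{HR22}.

Section~\ref{sec:prelim} states the general facts that we take from the literature. Section~\ref{sec:curves} shows that rational curves in toric varieties fit into the setting above. The main theorem is proved in Section~\ref{sec:main}, which can be read independently of Section~\ref{sec:curves}. In Section~\ref{sec:app} we combine the two.

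\section{Preliminaries}\label{sec:prelim}

As in \cite{Gro16}, tropical cycles and maps are written in fraktur. The ground field $K$ is algebraically closed and carries a possibly trivial valuation $\nu\colon K^*\to\RR$. Its valuation ring is $(R,\fm)$, its residue field is $\kappa$, and its value group is $\Gamma$. The characteristic is arbitrary unless we say otherwise. Subschemes of tori are closed. They may be non-reduced and may have embedded components, and the empty scheme counts as pure of every dimension. The coordinates on $\Gm^n$ are $x_1,\dots,x_n$, and $\trop$ is the coordinatewise valuation. For $E\subseteq[n]=\{1,\dots,n\}$ we write $x_E=(x_i)_{i\in E}$ and denote the projection $\RR^n\to\RR^E$ by $\pi_E$.

\subsection{Gauss Valuations and Generic Points}\label{sub:gauss}

For $u\in\RR^r$ and a Laurent polynomial $f=\sum c_\alpha z^\alpha$ in $r$ variables, let
\[
\nu_u(f)=\min_\alpha\bigl(\nu(c_\alpha)+\langle\alpha,u\rangle\bigr).
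\]
By Gauss's lemma this extends to a valuation of $K(z)$. For a fixed nonzero $f\in K(z)$, the number $\nu_u(f)$ depends continuously on $u$.

Let $f$ be a nonzero Laurent polynomial. Every $t\in(K^*)^r$ satisfies $\nu(f(t))\geq\nu_{\trop(t)}(f)$, and we call $t$ \emph{$f$-generic} if equality holds. In that case $f(t)\neq0$. A point is $fg$-generic if and only if it is both $f$-generic and $g$-generic.

To compare this with the genericity of \cite{Gro16}, fix $u\in\Gamma^r$ and $a\in\trop^{-1}\{u\}$. The \emph{open} subsets of $\trop^{-1}\{u\}$ are the preimages of Zariski open subsets of $(\kappa^*)^r$ under the reduction $t\mapsto\overline{t/a}$, and a statement holds \emph{generically} on this fiber if it holds on a nonempty open subset. Scale $f$ so that $\nu_u(f)=0$. Then $f(az)$ has a nonzero reduction modulo $\fm$, and $t$ is $f$-generic precisely when this reduction does not vanish at $\overline{t/a}$. Hence \emph{the $f$-generic points form a nonempty open subset of $\trop^{-1}\{u\}$}. This subset is Zariski dense in $\Gm^r$, since for each $g\neq 0$ it contains an $fg$-generic point.

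\subsection{Tropical Intersection Products}\label{sub:int}

Tropical cycles in $\RR^n$ are balanced weighted rational polyhedral complexes up to refinement. They form a commutative ring under the intersection product \cite{AR10}. For a facet $\sigma$ we write $m_\sigma$ for its weight and $N_\sigma$ for the lattice of integral vectors parallel to it. For $u\in\RR^E$ let $\fH_{E,u}$ be the affine space $\pi_E^{-1}\{u\}$ with weight one. If $E$ and $E'$ are disjoint, then $\fH_{E,u}\cdot\fH_{E',u'}=\fH_{E\cup E',(u,u')}$. We need two further facts, both purely combinatorial.

\begin{itemize}
\item The product is computed by the \emph{displacement rule} \cite{Kat12,Rau16}; see also \cite[Section~2]{JY16}. Let $\fA$ be a $d$-cycle with a fixed polyhedral structure, and let $|E|=d$. Call $u\in\RR^E$ \emph{regular} if it avoids all images $\pi_E(\tau)$ of cells with $\dim\pi_E(\tau)<d$. In that case each point $w\in|\fA|$ above $u$ is interior to a facet $\sigma(w)$ on which $\pi_E$ is injective, and
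\begin{equation}\label{eq:displace}
\fA\cdot\fH_{E,u}=\sum_{w}m_{\sigma(w)}\,\bigl[\ZZ^E:\pi_E(N_{\sigma(w)})\bigr]\,[w].
\end{equation}
For arbitrary $u$ and generic $v$, the point $u+\varepsilon v$ is regular for small $\varepsilon>0$, and $\fA\cdot\fH_{E,u}$ is the limit of $\fA\cdot\fH_{E,u+\varepsilon v}$ as $\varepsilon\to0$. The weights of colliding points are added in the limit.

\item Every cycle $\fP$ in $\RR^n$ equals $c\cdot\RR^n$ for a unique \emph{cocycle} $c$ \cite{Fra13}. For an affine map $\varphi$ with integral linear part, $\varphi^*\fP$ means $\varphi^*c$. Cocycles are locally sums of products of tropical rational functions and obey the same rules as these. Thus $c\cdot\fA$ depends only on the restriction of $c$ to $|\fA|$, and we have $(c\cdot\fA)\cdot\fB=c\cdot(\fA\cdot\fB)$ and $(c\cdot\fA)\times\fB=\pr_1^*c\cdot(\fA\times\fB)$.
\end{itemize}

\subsection{Tropicalization}\label{sub:trop}

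For a subscheme $X\subseteq\Gm^n$, let $B_X\subseteq\cO(X)$ be the $R$-subalgebra generated by the $x_i^{\pm1}$, and set $\ini_0X=\Spec(B_X/\fm B_X)$. For any $w\in\RR^n$, the \emph{initial degeneration} $\ini_wX$ is $\ini_0(a^{-1}X)$, where $a$ is a point with $\trop(a)=w$, chosen after enlarging $K$ if necessary.

Let $X$ be pure of dimension $d$. We use the structure theorem of tropical geometry in the following form; see \cite[Chapter~2]{Spe05}, \cite[Sections~3.3--3.4]{MS15} and \cite[Section~13]{Gub13}. The set of $w$ with $\ini_wX\neq\emptyset$ is the support of a $d$-cycle $\Trop(X)$, which is unchanged by extensions of the valued field. It has a polyhedral structure such that, for $w$ interior to a facet $\sigma$, each irreducible component of $\ini_wX$ is a translate of the subtorus with cocharacter lattice $N_\sigma$. The weight $m_\sigma$ is by definition the sum of the multiplicities of these components.

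The construction is compatible with automorphisms of the torus. It is also compatible with products. Indeed, torsion-free $R$-modules are flat, so $B_{X\times Y}=B_X\otimes_RB_Y$. Hence the initial degenerations of $X\times Y$ are the products of those of $X$ and $Y$, and $\Trop(X\times Y)=\Trop(X)\times\Trop(Y)$.

\section{Rational Curves and their Evaluation Maps}\label{sec:curves}

Before turning to the general theorem we set up its main example. The compatibility of evaluation with tropicalization is obtained in \cite{Gro16} by constructing the tropical curve of each algebraic curve. We get it by comparing two formulas: the monomial formula of \cite[Props.~3.7 and~5.3]{Gro16} and the linear formula of \cite[Section~4]{GKM09}. Both are rederived below.

\subsection{The Moduli Spaces}

Let $N$ be a lattice with torus $T_N$, and let $X_\Sigma$ be the toric variety of a fan $\Sigma$ in $N_\RR$. Fix a finite set $L=I\sqcup J$ with $|L|\geq3$ and an element $i_0\in I$. A \emph{degree} is a family of nonzero vectors $\Delta(j)\in N$, $j\in J$, which lie on rays of $\Sigma$ and sum to zero. We put $\Delta(i)=0$ for $i\in I$. For $\lambda\in L$ let $O(\lambda)\subseteq X_\Sigma$ be the orbit of the cone $\RR_{\geq0}\Delta(\lambda)$. It is a torus with character lattice $\Delta(\lambda)^\perp$ and tropicalization $\mathfrak O(\lambda)=N_\RR/\RR\Delta(\lambda)$.

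An \emph{algebraic curve of degree $\Delta$} consists of distinct points $p_\lambda\in\PP^1$, $\lambda\in L$, and a morphism $f\colon\PP^1\to X_\Sigma$ that meets the boundary only at the $p_j$. At $p_j$ it is required to meet $O(j)$, with contact order the lattice length of $\Delta(j)$. Equivalently, $f$ meets $T_N$ and
\begin{equation}\label{eq:div}
\operatorname{div}(f^*\chi^m)=\sum_{j\in J}\langle m,\Delta(j)\rangle\,p_j
\end{equation}
for all characters $\chi^m$ of $T_N$. Let $M_\Delta$ be the set of isomorphism classes of such curves, and let $\ev_\lambda\colon M_\Delta\to O(\lambda)$ send a curve to $f(p_\lambda)$.

A \emph{tropical curve of degree $\Delta$} is a metric tree with unbounded legs indexed by $L$, together with a map $\mathfrak f$ to $N_\RR$. The map is affine with integral slope on each edge, has slope $\Delta(\lambda)$ on the leg $\lambda$, and is balanced: the outgoing slopes at each vertex sum to zero. Let $v_\lambda$ be the vertex at which the leg $\lambda$ is attached. We write $\fM_\Delta$ for the set of isomorphism classes, and $\tev_\lambda\colon\fM_\Delta\to\mathfrak O(\lambda)$ sends a curve to the class of $\mathfrak f(v_\lambda)$.

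Forgetting the maps gives the usual spaces $M_{0,L}$ and $\fM_{0,L}$. Lift the points $p_\lambda$ to $K^2$, and for $\lambda\neq\mu$ put
\[
d_{\lambda\mu}=\det(p_\lambda,p_\mu),\qquad \mathfrak d_{\lambda\mu}=-\tfrac12\dist(v_\lambda,v_\mu).
\]
Let $Q$ be the quotient of the torus with coordinates $d_{\lambda\mu}$ by the action of $\Gm^L$ that rescales the lifts. The $d_{\lambda\mu}$ embed $M_{0,L}$ as a closed subvariety of $Q$. Its tropicalization is $\fM_{0,L}$, embedded by the $\mathfrak d_{\lambda\mu}$, with all weights equal to one. This standard fact \cite[Thm.~3.4]{SS04}, \cite[Section~5]{GM10} is also the starting point of \cite{Gro16}.

\subsection{Tropicalizing the Evaluation Maps}

\begin{proposition}\label{prop:curves}
The underlying marked curve and the evaluation at $i_0$ give identifications $M_\Delta=M_{0,L}\times T_N$ and $\fM_\Delta=\fM_{0,L}\times N_\RR$. In particular, $\Trop(M_\Delta)=\fM_\Delta$. Each $\ev_\lambda$ is the restriction of a homomorphism $Q\times T_N\to O(\lambda)$ whose tropicalization restricts to $\tev_\lambda$.
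\end{proposition}

\begin{proof}
A rational function on $\PP^1$ is determined up to a scalar by its divisor. So for given points $p_\lambda$ and $c\in T_N$, there is exactly one map satisfying \eqref{eq:div} and $f(p_{i_0})=c$, namely
\[
\chi^m(f(p))=\chi^m(c)\prod_{j\in J}\bigl(\det(p_j,p)/d_{ji_0}\bigr)^{\langle m,\Delta(j)\rangle}.
\]
On a tree, balancing is equivalent to the condition that the slope along each oriented bounded edge is the sum of the $\Delta(j)$ over the legs ahead of it. So for a given tree and $\mathfrak c\in N_\RR$, there is exactly one balanced map with $\mathfrak f(v_{i_0})=\mathfrak c$. On the bounded part of the tree it is
\[
\mathfrak f(v)=\mathfrak c-\tfrac12\sum_{j\in J}\bigl(\dist(v_j,v)-\dist(v_j,v_{i_0})\bigr)\Delta(j),
\]
since this expression has the right value at $v_{i_0}$ and, as $\sum\Delta(j)=0$, the right slopes. For $m\in\Delta(\lambda)^\perp$ the two formulas give
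\begin{align*}
\chi^m(f(p_\lambda))&=\chi^m(c)\prod_{j\in J\setminus\{\lambda\}}(d_{j\lambda}/d_{ji_0})^{\langle m,\Delta(j)\rangle},\\
\langle m,\mathfrak f(v_\lambda)\rangle&=\langle m,\mathfrak c\rangle+\sum_{j\in J\setminus\{\lambda\}}\langle m,\Delta(j)\rangle(\mathfrak d_{j\lambda}-\mathfrak d_{ji_0}).
\end{align*}
The exponents in the first line sum to zero, so its right-hand side is invariant under $\Gm^L$. It is thus a character of $Q\times T_N$ that depends multiplicatively on $m$. This defines the required homomorphism, and the second line is its tropicalization.
\end{proof}

\section{Norms and the General Correspondence Theorem}\label{sec:main}

We first tropicalize finite schemes, then generic fibers of coordinate projections, and then their norms. The correspondence theorem will follow by specializing these norms. For a point $p$ of a finite scheme, $\ell_p$ denotes the length of the local ring at $p$. The first lemma is well known.

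\begin{lemma}\label{lem:finite}
A finite subscheme $Z\subseteq\Gm^n$ has tropicalization $\sum_{p\in Z}\ell_p\,[\trop(p)]$.
\end{lemma}

\begin{proof}
After extending $K$ and translating, it suffices to compare the weights at $0$. Write $\cO(Z)=A'\times A''$, where $A'$ belongs to the points with tropicalization $0$ and $A''$ to the others. We have to show that $\dim_\kappa B_Z/\fm B_Z=\dim_KA'$.

Let $B'$ be the image of $B_Z$ in $A'$. The eigenvalues of each $x_i^{\pm1}$ on $A'$ lie in $R$, so these generators of $B'$ are integral over $R$. Thus $B'$ is a finitely generated torsion-free $R$-module that spans $A'$. It is therefore free of rank $\dim_KA'$.

For each point $p$ of $\Spec A''$, choose $y_p$ among the $x_i^{\pm1}$ with $\nu(y_p(p))<0$. The element $q=\prod_p(1-y_p/y_p(p))^{\ell_p}$ lies in $1+\fm B_Z$ and vanishes in $A''$. If $b\in B_Z$ vanishes in $A'$, then $qb=0$, and so $b=(1-q)b\in\fm B_Z$. Hence $B_Z/\fm B_Z=B'/\fm B'$.
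\end{proof}

Now let $X\subseteq\Gm^n$ be pure of dimension $d$, let $E\subseteq[n]$ have $d$ elements, and write $z=x_E$. The generic fiber of the projection $X\to\Gm^E$ has coordinate ring
\[
A_{X,E}=\cO(X)\otimes_{K[z^{\pm1}]}K(z),
\]
which is finite-dimensional over $K(z)$ because $\dim X=d$. A Gauss valuation on $K(z)$ allows us to tropicalize this fiber.

\begin{lemma}\label{lem:generic}
Assume that $\Gamma=\RR$ and that $u\in\RR^E$ is regular for $\Trop(X)$. Let $\Omega$ be an algebraic closure of $K(z)$, equipped with an extension of $\nu_u$. Regard $Z=\Spec(A_{X,E}\otimes_{K(z)}\Omega)$ as a finite subscheme of the $n$-dimensional torus over $\Omega$. Then
\[
\Trop(Z)=\Trop(X)\cdot\fH_{E,u}.
\]
\end{lemma}

\begin{proof}
Both sides are supported on $\pi_E^{-1}\{u\}$. We compare their weights at a point $w$ of this space. After rescaling the coordinates by elements of $K^*$, we may assume that $w=0$ and hence $u=0$.

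Let $R_\Omega$ and $\kappa_\Omega$ be the valuation ring and the residue field of $\Omega$, and put $\Lambda=R[z^{\pm1}]$. The valuation ring of $\nu_0$ in $K(z)$ is the localization $\Lambda_{\fm\Lambda}$, with residue field $\kappa(z)$. Since $R_\Omega$ is torsion-free over this valuation ring, it is flat over $\Lambda$. Consequently the map
\[
B_X\otimes_\Lambda R_\Omega\longrightarrow\cO(X)\otimes_\Lambda R_\Omega=\cO(Z)
\]
is injective, where the equality holds because $K\otimes_RR_\Omega=\Omega$. Its image is $B_Z$ by definition. Tensoring with $\kappa_\Omega$ gives
\[
\cO(\ini_0Z)=\cO(\ini_0X)\otimes_{\kappa[z^{\pm1}]}\kappa_\Omega .
\]
So the weight of $\Trop(Z)$ at $0$ is the degree over $\kappa(z)$ of the generic fiber of $\ini_0X\to\Gm^E$.

If $0\notin|\Trop(X)|$, this degree is zero. Otherwise $0$ is interior to a facet $\sigma$ on which $\pi_E$ is injective. Each component of $\ini_0X$ is then a translate of the subtorus with lattice $N_\sigma$, so it covers $\Gm^E$ with degree $[\ZZ^E:\pi_E(N_\sigma)]$. The multiplicities of the components sum to $m_\sigma$, and we obtain the weight in \eqref{eq:displace}.
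\end{proof}

To pass from regular to arbitrary $u$, we express both sides of Lemma~\ref{lem:generic} by functions. On the algebraic side we use the \emph{norm}
\[
F_{X,E}=\det\bigl(\xi_0+\xi_1x_1+\dots+\xi_nx_n\bigm|A_{X,E}\bigr)\in K(z)[\xi_0,\dots,\xi_n],
\]
where the $\xi_i$ are new variables and the $x_i$ act by multiplication. It is monic in $\xi_0$, hence nonzero. On the tropical side, for a $0$-cycle $\mathfrak Z=\sum a_w[w]$ in $\RR^n$ and $\omega\in\RR^{n+1}$, we put
\[
h(\mathfrak Z,\omega)=\sum_wa_w\min(\omega_0,\,\omega_1+w_1,\dots,\omega_n+w_n).
\]

\begin{proposition}\label{prop:norm}
For all $u\in\RR^E$ and $\omega\in\RR^{n+1}$ we have
\[
\nu_{(u,\omega)}(F_{X,E})=h\bigl(\Trop(X)\cdot\fH_{E,u},\,\omega\bigr).
\]
\end{proposition}

\begin{proof}
Neither side changes when $K$ is extended, so we may assume that $\Gamma=\RR$. Suppose first that $u$ is regular, and take $\Omega$ and $Z$ as in Lemma~\ref{lem:generic}. Over $\Omega$ the determinant is the product of the eigenvalues:
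\[
F_{X,E}=\prod_{p\in Z}\bigl(\xi_0+\xi_1x_1(p)+\dots+\xi_nx_n(p)\bigr)^{\ell_p}.
\]
Apply the Gauss valuation of $\Omega(\xi)$ with weights $\omega$. On the left this gives $\nu_{(u,\omega)}(F_{X,E})$. On the right it gives $h(\Trop(Z),\omega)$, by Lemma~\ref{lem:finite} over $\Omega$. The claim for $u$ now follows from Lemma~\ref{lem:generic}.

For arbitrary $u$, apply this to $u+\varepsilon v$ with $v$ generic, and let $\varepsilon\to0$. The left-hand sides converge to the desired value by continuity of Gauss valuations, and the right-hand sides do so by the displacement rule.
\end{proof}

The functions on the right-hand side lose no information about the cycle.

\begin{lemma}\label{lem:detect}
If $\fA$ is a nonzero $e$-cycle in $\RR^n$, then $h(\fA\cdot\fH_{E,u},\omega)\neq0$ for some $E$ with $|E|=e$, some $u$ and some $\omega$.
\end{lemma}

\begin{proof}
Choose a facet $\sigma$ of nonzero weight, a set $E$ of size $e$ such that $\pi_E$ is injective on $\sigma$, and a regular $u\in\pi_E(\sigma)$. By \eqref{eq:displace}, the cycle $\mathfrak Z=\fA\cdot\fH_{E,u}=\sum a_w[w]$ is nonzero. Let $w'$ be maximal in its support for the coordinatewise partial order. At $\omega=(0,-w')$, the left derivative of $h(\mathfrak Z,\omega)$ with respect to $\omega_0$ is $\sum_{w\geq w'}a_w=a_{w'}\neq0$. So $h(\mathfrak Z,\cdot)$ does not vanish identically.
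\end{proof}

We can now show that tropicalization commutes with taking generic fibers.

\begin{proposition}\label{prop:fiber}
Let $X\subseteq\Gm^n$ be pure of dimension $d$, let $s=(x_1,\dots,x_r)$, and write $X_t$ for the scheme $X\cap\{s=t\}$. There is a nonzero $D\in K[s^{\pm1}]$ such that, for every $D$-generic $t\in(K^*)^r$, the scheme $X_t$ is pure of dimension $e=d-r$ and
\[
\Trop(X_t)=\Trop(X)\cdot\fH_{[r],\trop(t)}.
\]
\end{proposition}

\begin{proof}
By the theorem on fiber dimensions, there is a nonzero $D_0\in K[s]$ such that $X_t$ is pure of dimension $e$ whenever $D_0(t)\neq0$. If $e<0$, both cycles are zero and we are done.

Otherwise, let $E\subseteq[n]\setminus[r]$ have $e$ elements, and write $y=x_E$. Since $A_{X,[r]\cup E}$ is finite-dimensional, clearing denominators yields a nonzero $g_E\in K[s,y]$ such that $\cO(X)[1/g_E]$ is a finite free module over $K[s^{\pm1},y^{\pm1}][1/g_E]$. Computing the norm in a basis of this module, we get
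\[
F_{X,[r]\cup E}=G_E(s,y,\xi)/g_E(s,y)^b
\]
for a Laurent polynomial $G_E$ and an integer $b\geq0$. Expand $g_E$ and $G_E$ in the variables $y$ and $\xi$, with coefficients in $K[s^{\pm1}]$. Let $D$ be the product of $D_0$ and all nonzero coefficients obtained in this way from the finitely many sets $E$.

Let $t$ be $D$-generic, and put $\ft=\trop(t)$. Then $g_E(t,y)\neq0$, so our basis specializes to a basis of $A_{X_t,E}$, and
\[
F_{X_t,E}=G_E(t,y,\xi)/g_E(t,y)^b .
\]
Every coefficient $c$ of $g_E$ or $G_E$ satisfies $\nu(c(t))=\nu_\ft(c)$. Therefore
\[
\nu_{(u,\omega)}(F_{X_t,E})=\nu_{(\ft,u,\omega)}(F_{X,[r]\cup E})\qquad\text{for all $u$ and $\omega$.}
\]
Apply Proposition~\ref{prop:norm} to both sides. It shows that the $e$-cycle
\[
\fA=\Trop(X_t)-\Trop(X)\cdot\fH_{[r],\ft}
\]
satisfies $h(\fA\cdot\fH_{E,u},\omega)=0$ for all $u$ and $\omega$. The same is true for the sets $E$ of size $e$ that meet $[r]$, since the first $r$ coordinates are constant on $|\fA|$ and hence $\fA\cdot\fH_{E,u}=0$. By Lemma~\ref{lem:detect}, $\fA=0$.
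\end{proof}

It remains to write an enumerative problem as a fiber. Let $M$ be a pure-dimensional subscheme of a torus $T$. For $1\leq i\leq k$, let $\ev_i\colon T\to T_i$ be a homomorphism of tori and $P_i\subseteq T_i$ a pure-dimensional subscheme. We denote the tropicalizations of these objects by $\fM$, $\fT$, $\tev_i$, $\fT_i$ and $\fP_i$. For a point $t=(t_i)$ of $S=\prod_iT_i$, the scheme of solutions is
\[
M_t=M\cap\ev_1^{-1}(t_1P_1)\cap\dots\cap\ev_k^{-1}(t_kP_k).
\]

\begin{theorem}\label{thm:main}
There is a nonzero Laurent polynomial $D$ on $S$ with the following property. For every $D$-generic $t\in S(K)$, with $\ft_i=\trop(t_i)$, the scheme $M_t$ is pure of dimension $\dim M-\sum_i\codim P_i$ and
\begin{equation}\label{eq:thm}
\Trop(M_t)=\tev_1^*(\fP_1+\ft_1)\cdots\tev_k^*(\fP_k+\ft_k)\cdot\fM .
\end{equation}
In particular, \eqref{eq:main} holds for generic $t\in\trop^{-1}\{0\}$. Moreover, for every $\Gamma$-rational point $\mathfrak p\in\prod_i\fT_i$ and generic $p\in\trop^{-1}\{\mathfrak p\}$,
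\[
\Trop\bigl(M\cap\ev_1^{-1}\{p_1\}\cap\dots\cap\ev_k^{-1}\{p_k\}\bigr)=\tev_1^*[\mathfrak p_1]\cdots\tev_k^*[\mathfrak p_k]\cdot\fM .
\]
\end{theorem}

\begin{proof}
Let $X\subseteq S\times T$ be the preimage of $P_1\times\dots\times P_k\times M$ under the automorphism
\[
(s,x)\longmapsto\bigl(\ev_1(x)/s_1,\dots,\ev_k(x)/s_k,\,x\bigr).
\]
Its fiber over $t\in S$ is $\{t\}\times M_t$ as a scheme. Put $\fS=\prod_i\fT_i$, and define $\varphi_i\colon\fS\times\fT\to\fT_i$ by $\varphi_i(\mathfrak s,\mathfrak x)=\tev_i(\mathfrak x)-\mathfrak s_i$. Tropicalization respects products and automorphisms, so
\[
\Trop(X)=\varphi_1^*\fP_1\cdots\varphi_k^*\fP_k\cdot(\fS\times\fM).
\]
Take $D$ from Proposition~\ref{prop:fiber}. For $D$-generic $t$ we obtain
\[
\{\ft\}\times\Trop(M_t)=\Trop(X)\cdot(\{\ft\}\times\fT)=\varphi_1^*\fP_1\cdots\varphi_k^*\fP_k\cdot(\{\ft\}\times\fM).
\]
On $\{\ft\}\times\fT$ we have $\varphi_i=\tev_i-\ft_i$, which gives \eqref{eq:thm}. The last two assertions are the cases $\ft=0$ and $P_i=\{1\}$, because the $D$-generic points form a nonempty open subset of each nonempty fiber of $\trop$.
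\end{proof}

This contains \cite[Thm.~4.4]{Gro16}, without the assumptions made there that $K$ has characteristic zero and that the homomorphisms $\ev_i$ are dominant. The characteristic matters only when we count solutions without multiplicities.

\begin{corollary}\label{cor:count}
Assume that $K$ has characteristic zero, that $M$ and the $P_i$ are reduced, and that $\dim M=\sum_i\codim P_i$. Then $D$ can be chosen such that, for every $D$-generic $t$, the scheme $M_t$ is finite and reduced, and the weight of each point $\mathfrak q\in\fT$ in the right-hand side of \eqref{eq:thm} is the number of points of $M_t$ tropicalizing to $\mathfrak q$. In particular,
\[
|M_t|=\deg\bigl(\tev_1^*(\fP_1+\ft_1)\cdots\tev_k^*(\fP_k+\ft_k)\cdot\fM\bigr).
\]
For each $\Gamma$-rational $\ft$, these points $t$ form a nonempty open subset of $\trop^{-1}\{\ft\}$ that is Zariski dense in $S$.
\end{corollary}

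\begin{proof}
The scheme $X$ of the preceding proof is reduced of dimension $r=\dim S$. So $A_{X,[r]}$ is a product of finite field extensions of $K(s)$, and these are separable. The basis used in the proof of Proposition~\ref{prop:fiber} therefore has nonzero discriminant. Multiply $D$ by the numerator of this discriminant. For $D$-generic $t$, the finite algebra $\cO(X_t)$ then has nonzero discriminant and is thus reduced. The assertions follow from Theorem~\ref{thm:main}, Lemma~\ref{lem:finite} and Subsection~\ref{sub:gauss}.
\end{proof}

For $P_i=\{1\}$ this is \cite[Cor.~4.5]{Gro16}.

\begin{example}
Let $X$ be the line $1+x_1+x_2=0$ in $\Gm^2$, and let $s=x_1$. Then $F_{X,\{1\}}=\xi_0+s\xi_1-(1+s)\xi_2$, with Gauss valuation
\[
\min\bigl(\omega_0,\ \omega_1+u,\ \omega_2+\min(0,u)\bigr).
\]
This records the stable intersection point $(u,\min(0,u))$ of $\Trop(X)$ with $\fH_{\{1\},u}$. It does so also for $u=0$, where the set-theoretic intersection is a ray. Up to a monomial, Proposition~\ref{prop:fiber} gives $D=1+s$. The excluded values are $t\in-1+\fm$, and these are exactly the values for which $X_t$ is empty or tropicalizes to the wrong point of that ray.
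\end{example}

\section{Applications}\label{sec:app}

\subsection{Rational Curves in Toric Varieties}

We return to the notation of Section~\ref{sec:curves} and assume that $K$ has characteristic zero. The following is the theorem of Nishinou and Siebert in the form of \cite[Cor.~5.5]{Gro16}. It allows conditions on the boundary, and the tropical conditions may be in special position.

\begin{corollary}\label{cor:curves}
For each $\lambda\in L$, let $G_\lambda\subseteq O(\lambda)$ be a subtorus and $V_\lambda\subseteq\mathfrak O(\lambda)$ the corresponding rational linear subspace. Assume that
\[
\sum_{\lambda\in L}\codim V_\lambda=|L|-3+\rk N .
\]
Then there is a nonzero Laurent polynomial $D$ on $\prod_\lambda O(\lambda)$ such that the following holds for every $D$-generic point $(t_\lambda)$. With $A_\lambda=V_\lambda+\trop(t_\lambda)$, we have
\[
\Bigl|\,\bigcap_{\lambda\in L}\ev_\lambda^{-1}(t_\lambda G_\lambda)\Bigr|=\deg\Bigl(\,\prod_{\lambda\in L}\tev_\lambda^*(A_\lambda)\cdot\fM_\Delta\Bigr),
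\]
and the weight of each tropical curve on the right is the number of algebraic curves on the left that tropicalize to it.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:curves}, $M_\Delta$ is a subvariety of $Q\times T_N$ of dimension $|L|-3+\rk N$ with tropicalization $\fM_\Delta$, and its evaluation maps come from homomorphisms that tropicalize to the $\tev_\lambda$. In suitable coordinates $G_\lambda$ is a coordinate subtorus, so $\Trop(G_\lambda)$ is $V_\lambda$ with weight one. Now apply Corollary~\ref{cor:count}.
\end{proof}

\subsection{Two Kinds of Generality}

Correspondence theorems are often stated for tropically general conditions and arbitrary lifts. This version is included in ours. If $\ft$ lies outside the tropical hypersurface of $D$, then one term of $D(t)$ has smaller valuation than all the others. Hence every $t$ above $\ft$ is $D$-generic, and Theorem~\ref{thm:main} and its corollaries hold for all lifts of $\ft$.

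If instead the valuation is trivial, then $t$ is $D$-generic exactly when $D(t)\neq0$. In the situation of Corollary~\ref{cor:count}, the number of solutions is therefore equal to $\deg(\tev_1^*\fP_1\cdots\tev_k^*\fP_k\cdot\fM)$ on a dense Zariski open subset of $S$.

\section*{Index of Notation}
{\small\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lll@{}}
$\nu_u$ & Gauss valuation with weights $u$ & Subsection~\ref{sub:gauss}\\
$\fH_{E,u}$ & fiber of the coordinate projection $\pi_E$ over $u$ & Subsection~\ref{sub:int}\\
$B_X$, $\ini_wX$ & integral model and initial degeneration of $X$ & Subsection~\ref{sub:trop}\\
$M_\Delta$, $\fM_\Delta$ & spaces of algebraic and tropical curves of degree $\Delta$ & Section~\ref{sec:curves}\\
$A_{X,E}$, $F_{X,E}$ & ring of the generic fiber of $X\to\Gm^E$, and its norm & Section~\ref{sec:main}\\
$h(\mathfrak Z,\omega)$ & piecewise linear function of a $0$-cycle $\mathfrak Z$ & Section~\ref{sec:main}\\
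$M_t$ & scheme of solutions for the conditions $t_iP_i$ & Section~\ref{sec:main}
\end{tabular}}

\end{document}
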